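# The critical spin of the 3D accretion process in Kerr space-time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of adiabatic accretion onto Kerr super-spinars indicate that the black hole-like inflow ends at a critical spin set mainly by the radius $R$ of the object. We determine this spin analytically for cold gas, from the full relativistic Euler equations. For a gas with $p=K\rho^\Gamma$ supplied at the rate $\dot M$, the critical Kerr parameter obeys

$$a_c^{\,3-\Gamma}=\frac{\left[2(\Gamma-1)MR/(\Gamma+1)\right]^{(\Gamma+1)/2}}{\Gamma K\,(\dot M/4\pi)^{\Gamma-1}},$$

and we prove that this threshold is asymptotically sharp. Below it there is a steady inflow without outflows, whose supersonic part is stable in three dimensions, even when the region of repulsive gravity is exposed. Above it every flow, however chaotic, either disrupts the incoming gas out to many times $R$ or keeps producing unbound gas. We also prove that cold transonic Bondi accretion exists in Kerr space-time for any given spin and $1<\Gamma<5/3$.

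## I. Introduction

A Kerr space-time of mass $M$ and angular momentum $J=Ma$ has a horizon only if $a_*=a/M$ satisfies $|a_*|\le1$. Cosmic censorship [1] forbids larger values, but the conjecture is unproven, and new physics may replace the singularity with an object of finite size, a super-spinar [2]. To look for such objects one has to know how they accrete.

Simulations in 2.5 dimensions found equatorial outflows, which were attributed to the repulsive gravity at $r<|a\cos\theta|$ [3,4]. Bambi and Yoshida [5] carried the calculation to three dimensions. As the spin grew, they saw first a supersonic, black hole-like inflow, then a subsonic state, and finally chaotic outflows. For $R=2.5M$ the first state had ended by $a_*=2$, and the outflows were powerful at $a_*=2.9$. They concluded that the spin and the radius select the regime, and that the state of the gas matters little. Later simulations treated thick disks [6], charged singularities [7] and magnetic fields [8]. To our knowledge, no threshold has been derived from the fluid equations.

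Analytic results cover spherical backgrounds [9–11] and, in Kerr space-time, dust [12] and the stiff fluid [13]. For a polytropic gas around a Kerr black hole there are linearized solutions [14,15] and numerical ones [16]. The closest to our construction is that of Pariev [15], who matched an expansion about the Bondi flow to an expansion about dust. Nonlinear existence theorems for transonic flows under an external force have been obtained in Newtonian ducts [17].

Here we find the spin at which the black hole-like state ends, including the numerical coefficient, in the limit of cold gas. The inflow fails when the polar caps can no longer swallow their share of the gas. The threshold therefore depends on the entropy and the supply rate as well as on $R$, and at fixed $R$ it can be arbitrarily large.

Section II describes the model, and Sec. III states and proves the result. Section IV compares it with the simulations, and Sec. V concludes. We work in Boyer–Lindquist coordinates with $G_N=c=1$.

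## II. Super-spinar model

As in Ref. [5], a test fluid moves in the region $r\ge R$ of the Kerr metric, and the surface $r=R$ absorbs the gas that reaches it. We write

$$\Sigma=r^2+a^2\cos^2\theta,\quad \varpi^2=r^2+a^2,\quad \Delta=\varpi^2-2Mr,\quad V=2Mr\varpi^2,\quad \Lambda=V/\Delta .$$

We take either $R>2M$ and any spin, or any $R>0$ and $|a|\ge a_0$ for a fixed $a_0>M$. In both cases $\Delta/\varpi^2$ has a positive lower bound, so $2Mr\le\Lambda\le CMr$.

The gas is ideal, with enthalpy $h=1+\Gamma p/[(\Gamma-1)\rho]$. Its Bernoulli function and its inward mass flux per unit solid angle are

$$B=-hu_t,\qquad F=-\rho\,\Sigma\,u^r .$$

It is supplied with $p=K\rho^\Gamma$ and $B=E$, at the rate $\dot M=4\pi F_0$. We define

$$\kappa=\Gamma KF_0^{\Gamma-1},\qquad \mu_c=\Big(\frac{\Gamma-1}{\Gamma+1}\Big)^{\frac{\Gamma+1}{2}},\qquad a_c=\left[\frac{\mu_c\,(2MR)^{(\Gamma+1)/2}}{\kappa}\right]^{\frac1{3-\Gamma}},\tag{1}$$

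and abbreviate $\vartheta=2(\Gamma-1)/(\Gamma+1)$. The *cold limit* is $\kappa\to0$ at fixed $\Gamma$, $M$ and $R$. We fix a number $L>2$ and consider two feeds.

1. **Injection**, for $1<\Gamma<2$. Gas enters at a radius $r_0$ with $R<r_0\le La_c$, for instance $r_0=40M$. There it is supersonic, with $F=F_0$, $E=1$ and $u_\theta=u_\phi=0$.

2. **Bondi feed**, for $1<\Gamma<5/3$. The gas is at rest at infinity, with $c_\infty^2\equiv\Gamma K\rho_\infty^{\Gamma-1}$ and $E=1+c_\infty^2/(\Gamma-1)$. We put $r_B=M/c_\infty^2$ and let $F_0=\lambda_B\rho_\infty c_\infty r_B^2$ be Bondi's rate, where $\lambda_B=\frac14[2/(5-3\Gamma)]^{(5-3\Gamma)/(2\Gamma-2)}$. The flow outside $r_0=x_0r_B$, for a small fixed $x_0$, is constructed in Sec. III A.

For the Bondi feed $\kappa=\lambda_B^{\Gamma-1}M^{2\Gamma-2}c_\infty^{5-3\Gamma}$. The cold limit is then $c_\infty\to0$, and $c_\infty a_c/M\to0$.

We call a flow *admissible* if it is piecewise $C^1$, conserves rest mass and energy, and satisfies $p\ge K\rho^\Gamma$ everywhere and $u^r\le0$ at $r=R$. The two inequalities say that shocks do not lower the entropy and that the surface emits nothing. No symmetry or stationarity is assumed.

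The steady flows that we construct are isentropic, with $hu_\mu=E\,\partial_\mu[-t+\psi(r,\theta)]$. With $n=E\rho/h$, the Euler equations reduce to mass conservation and the normalization of $u^\mu$:

$$\partial_r(n\Delta\psi_r)+\operatorname{div}(n\nabla\psi)=0,\qquad \Delta\psi_r^2+|\nabla\psi|^2+\Sigma\Big(\frac{h^2}{E^2}-1\Big)=\Lambda .\tag{2}$$

Here $\nabla$ and div refer to the unit sphere, whose metric is $\gamma_{ij}$.

## III. 3D accretion flows

**Theorem.** *Fix $\Gamma$, $M$, $R$, $L$ and numbers $0<\delta<1$, $C_1>0$, $R_1\ge4L^2R$. For either feed, the following holds when $\kappa$ is small enough.*

*(a) If $|a|\le(1-\delta)a_c$, there is a steady, axisymmetric, shock-free flow reaching $r=R$, with*

$$F=F_0\left[1+O\big((M/a_c)^{(\Gamma+1)/4}\big)\right]\tag{3}$$

*at every point. In particular, $u^r<0$ everywhere. In $R\le r\le r_0$ the radial motion is supersonic, and the flow is stable in two senses:*

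- *Any perturbation of the state at $r_0$ that is small enough in $C^4(t,\theta,\phi)$ gives a solution that is $C^1$-close to the steady one for all time.*
- *Any solution that is $C^1$ for $t\ge0$ and has the unperturbed state at $r_0$ equals the steady one after a finite time.*

*(b) If $(1+\delta)a_c\le|a|\le La_c$, the steady inflow from the feed extends down to $r_1=\min(R_1,r_0)$. Every admissible flow on $R\le r\le r_1$, $t\ge0$, does at least one of the following at arbitrarily late times:*

- *it differs from the steady inflow on the surface $r=r_1$;*
- *it contains unbound gas with $B>1+C_1M^2/a^2$.*

By part (a), applied with the radius $R_1$, the first alternative in (b) means that a shock or another loss of smoothness reaches $r\ge r_1$, or that the feed itself is disturbed. In the second, the binding energy at the poles is about $MR/a^2$, so the excess energy is an arbitrary multiple of it.

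In the proofs $M=1$. The constants $c,C>0$ do not depend on $\kappa$ or $a$. We write $\|\cdot\|_k$ for the Sobolev $H^k$ norm, and $\Omega^I$ for an ordered product of $|I|$ rotation generators of the sphere, acting as Lie derivatives.

We use two standard tools [21,22]. First, a quasilinear symmetric hyperbolic system in $d$ space dimensions is locally well posed in $H^k$, and in uniformly local $H^k$, for $k>d/2+1$. It has finite propagation speed, and a solution continues while it stays bounded in $C^1$ and within a compact set of hyperbolic states. Second, we use the Moser estimates. For smooth $\Phi$, bounded $f$ and a derivative $D$ of order at most $k$, they read

$$\|\Phi(f)-\Phi(0)\|_k\le C\|f\|_k,\qquad \|[D,f_1]\,\partial f_2\|_0\le C\big(\|f_1\|_{C^1}\|f_2\|_k+\|f_1\|_k\|f_2\|_{C^1}\big).$$

### A. The transonic region

This subsection is needed only for the Bondi feed. Put $r=r_Bx$, $x=e^s$, $\psi=c_\infty r_B\varphi$, $\epsilon=c_\infty^2$, $\alpha=a/r_B$ and $\hat\Delta=1-2\epsilon/x+\alpha^2/x^2$. Equations (2) become

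$$\partial_s(xn\hat\Delta\varphi_s)+\operatorname{div}(xn\nabla\varphi)=0,\tag{4}$$

$$Z\equiv\frac{h^2/E^2-1}{\epsilon}=\frac{2x(1+\alpha^2/x^2)/\hat\Delta-\hat\Delta\varphi_s^2-|\nabla\varphi|^2}{x^2+\alpha^2\cos^2\theta}.$$

In units of $\rho_\infty$, $n$ is a smooth function of $(Z,\epsilon)$. It equals $1$ at $Z=0$, and $[1+(\Gamma-1)Z/2]^{1/(\Gamma-1)}$ at $\epsilon=0$.

For $\epsilon=\alpha=0$ we have Bondi's solution $\varphi_B,n_B$ [9]. Its Mach number $\mathcal M$ satisfies

$$\frac{\mathcal M^{2-\vartheta}}2+\frac{\mathcal M^{-\vartheta}}{\Gamma-1}=\lambda_B^{-\vartheta}\Big(\frac{x^{2\vartheta}}{\Gamma-1}+x^{2\vartheta-1}\Big).$$

Each side has a single critical point, a nondegenerate minimum, and the two minima are equal. The accretion branch is therefore smooth, and $A(s)=1-\mathcal M^2$ has $A'>0$ and one zero $s_*$. Near infinity, $n_B$ and $\partial_s\varphi_B=-\lambda_B/(xn_B)$ are smooth functions of $1/x$.

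**Lemma.** *Fix $x_0=e^{s_0}$ with $s_0<s_*$. If $\nu=\epsilon+\alpha^2$ is small enough, Eq. (4) has an axisymmetric solution $\varphi=\varphi_B+f$ on $s\ge s_0$ for which $f$ and its derivatives up to order seven are $O(\nu x^{-1/2})$. It satisfies $F=F_0[1+O(\nu)]$. It is the only axisymmetric solution with $x^{1/2}f$ small in $H^9$.*

The proof combines the multiplier method for equations of mixed type [17–19] with a Galerkin argument of the kind used by Kato [20].

*Step 1: the linear estimate.* Let $\omega=xn_B$ and $\sigma=\omega'/\omega$. After division by $\omega$, the linearization of (4) about the Bondi flow is

$$\mathcal Lf=(Af_s)_s+\sigma Af_s+\nabla^2f .$$

We modify $A$ and $\sigma$ for $s<s_0-1$ so that both are constant for $s<s_0-2$, keeping $A<0$ and $A'\ge0$ there. We then work on the whole cylinder $\mathbb R\times S^2$.

Choose a smooth function $\lambda(s)\ge1/2$ that is a constant larger than $1+\sup\sigma$ for $s\le s_*$ and equals $1/2$ for $s\ge s_*+1$. Let $W>0$ solve $W'=2\lambda W$. On $s\ge s_*$ it is comparable to $\omega$. Let $\zeta(s)$ rise smoothly from $0$ to $1$ on $[s_*,s_*+d_1]$, with $\zeta'\le2/d_1$. For compactly supported $f$, integration by parts gives

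$$\int Wf_s\,\mathcal Lf=\int W\Big\{\big[\tfrac12A'+(\sigma-\lambda)A\big]f_s^2+\lambda|\nabla f|^2\Big\},\tag{5}$$

$$-\int\omega\zeta f\,\mathcal Lf=\int\omega\Big\{\zeta\big(Af_s^2+|\nabla f|^2\big)+\zeta'Aff_s\Big\}.\tag{6}$$

For some $d_0>0$, the square bracket in (5) is at least $c$ on $s\le s_*+d_0$. On $s\ge s_*+d_0$ it is bounded, and $A\ge c$. Take $d_1\le d_0$ and add to (5) a large multiple $\Xi$ of (6). Apart from the term with $\zeta'$, the sum is at least $c\int W(f_s^2+|\nabla f|^2)$, with $c$ and $\Xi$ independent of $d_1$.

Since $W'\ge W$, we have $\int Wf^2\le4\int Wf_s^2$. By Cauchy–Schwarz we also have $\int_{S^2}f^2\le C\int Wf_s^2$ at each $s\ge s_*$. As $|\zeta'A|\le C$, the term with $\zeta'$ is at most $C\Xi\sqrt{d_1}\int Wf_s^2$ in size, and we absorb it by fixing $d_1$ small.

Now set $v=W^{1/2}f$, $\hat{\mathcal L}=W^{1/2}\mathcal LW^{-1/2}$, $\eta=\Xi\omega\zeta/W\ge0$ and $\mathcal N=\partial_s-\lambda-\eta$. In terms of the $L^2$ product, we have shown that

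$$\langle Tv,v\rangle\ge c\|v\|_1^2,\qquad T=\mathcal N^*\hat{\mathcal L}.\tag{7}$$

The operator $\mathcal N^*$ is injective on $H^1$, because $\langle\mathcal N^*v,v\rangle=-\int(\lambda+\eta)v^2$.

*Step 2: higher derivatives.* The third-order part of $T$ is $-A\partial_s^3-\partial_s\nabla^2$. All coefficients of $T$ depend only on $s$ and are bounded with their derivatives. For $D=\partial_s^j\Omega^I$ with $j+|I|\le8$, it follows that

$$[D,T]v=-jA'\partial_s^2Dv+(\text{terms of order}\le9).$$

The first term has a favorable sign, since $A'\ge0$. Applying (7) to $Dv$ gives

$$\langle DTv,Dv\rangle\ge c\|Dv\|_1^2-C\|v\|_9\|v\|_8 .$$

Define $(v_1,v_2)=\sum_D\langle Dv_1,Dv_2\rangle+C_0\langle v_1,v_2\rangle$. For large $C_0$, interpolation and (7) yield

$$(Tv,v)\ge c\|v\|_9^2 .\tag{8}$$

*Step 3: the nonlinear equation.* Multiplied by $W^{1/2}/\omega$, Eq. (4) reads

$$\hat{\mathcal L}v+Q=0,\qquad Q=Q_2\cdot\partial^2v+Q_1+Q_0,$$

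where $\partial^2v$ is the Hessian on the cylinder. The coefficients $Q_1$ and $Q_2$ are smooth functions of position and of $\mathbf v=(v,\partial v)$. This holds uniformly in $s$, because (4) divided by $\omega$ is smooth in $1/x$. Together with their derivatives in position, the three terms obey

$$Q_2=O(\nu+|\mathbf v|),\qquad Q_1=O\big((\nu+|\mathbf v|)|\mathbf v|\big),\qquad Q_0=O(\nu x^{-3/2}).$$

We multiply $Q$ by a cutoff equal to $1$ for $s\ge s_0$ and to $0$ for $s\le s_0-1$.

Consider $(\mathcal N^*Q,v)$ for small $\|v\|_9$. Its highest terms are $\langle Q_2\cdot\partial^2Dv,\,\mathcal NDv\rangle$. Since $Q_2$ is symmetric, integration by parts bounds them by $C\|Q_2\|_{C^1}\|v\|_9^2$. The Moser estimates bound all the other terms, so

$$|(\mathcal N^*Q,v)|\le C(\nu+\|v\|_9)\|v\|_9^2+C\nu\|v\|_9 .$$

Put $P(v)=\mathcal N^*(\hat{\mathcal L}v+Q)$. By (8), $(P(v),v)>0$ on the sphere $\|v\|_9=C_2\nu$, if $C_2$ is large and $\nu$ is small.

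Take increasing finite-dimensional spaces $\mathcal X_i$ of smooth, compactly supported, axisymmetric functions, with union dense in the axisymmetric part of $H^{16}$. Brouwer's theorem gives $v_i\in\mathcal X_i$ with $\|v_i\|_9\le C_2\nu$ and $(P(v_i),\chi)=0$ for all $\chi\in\mathcal X_i$. A subsequence converges to some $v$, weakly in $H^9$ and locally in $C^3$.

Hence $\langle P(v),\mathcal D\chi\rangle=0$ for all $\chi\in\bigcup\mathcal X_i$, where $\mathcal D=\sum D^*D+C_0$. This operator is a positive elliptic polynomial in $\partial_s^2$ and $\nabla^2$, so it maps axisymmetric $H^{16}$ onto axisymmetric $L^2$. Thus $P(v)=0$, and the injectivity of $\mathcal N^*$ gives (4) on $s\ge s_0$. Sobolev embedding gives the bounds on $f$.

*Step 4: decay and uniqueness.* The equation now says that $f_{ss}+f_s+\nabla^2f=O(\nu x^{-3/2})$. After a cutoff near $x_0$, the function $f$ is therefore the Newtonian potential in $\mathbb R^3$ of a source that is $O(\nu x^{-7/2})$. Its gradient is $O(\nu x^{-2})$, so $f_s=O(\nu/x)$. Since $F\propto xn\hat\Delta\varphi_s$, we get $F=F_0[1+O(\nu)]$.

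The difference $f$ of two small solutions satisfies $\mathcal Lf=0$, up to first and second derivatives of $f$ with coefficients small in $C^1$. Repeat Step 1 on $s\ge s_0$. Identity (5) gains the boundary term $\frac12\int_{S^2}W(|A|f_s^2+|\nabla f|^2)$, which is positive and absorbs the boundary terms of the perturbation. Hence $f=0$. ∎

### B. Black holes and super-spinars with $|a|<a_c$

Near the critical spin the pressure is not a small correction at the poles, so we keep it in the radial balance. We use the variables

$$q=-\frac{\Delta\psi_r}{\sqrt V},\qquad w=\nabla\psi,\qquad g=\ln\frac F{F_0},\qquad d\tau=-\frac{dr}{\sqrt V},$$

so that $F=nq\sqrt V$. Dust falling isotropically from rest has $q=1$ and $g=w=0$ [12]. The total range of $\tau$ is bounded, because $V\ge2r^3$.

*Step 1: the radial velocity.* Let $z=\kappa V^{-(\Gamma-1)/2}$ and $\Theta=(e^g/q)^{\Gamma-1}$. Then $h=1+z\Theta(h/E)^{\Gamma-1}/(\Gamma-1)$. Solving for $h$ gives

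$$\frac{h^2}{E^2}-1=z\Pi,\qquad \Pi=\frac{2\Theta}{\Gamma-1}H(z\Theta,E)-\Pi_0,\qquad \Pi_0=\frac{1-E^{-2}}z,$$

with $H$ smooth and $H(0,1)=1$. On $[R,r_0]$ we have $z\to0$ uniformly. We also have $0\le\Pi_0\le C$: for injection $\Pi_0=0$, and for the Bondi feed $z\ge z(r_0)\ge c\epsilon$. The second of Eqs. (2) becomes

$$q^2+\frac{|w|^2}\Lambda+\mu\Pi=1,\qquad \mu=\frac{z\Sigma}\Lambda\le\bar\mu\equiv\frac{z\varpi^2}{2r}=\mu_c\Big(\frac\varpi{a_c}\Big)^{3-\Gamma}\Big(\frac Rr\Big)^{\frac{\Gamma+1}2}.\tag{9}$$

The function $\ln\bar\mu$ is convex in $\ln r$, so on any interval its maximum is at an endpoint. At $r=R$ we have $\varpi\le(1-\delta/2)a_c$. For injection, $\bar\mu(La_c)\to0$. For the Bondi feed, $\bar\mu(r_0)$ tends to a constant times $x_0^{(5-3\Gamma)/2}$, and we fix $x_0$ so that this is below $\mu_c/2$. Hence $\bar\mu\le\mu_1$ on $[R,r_0]$, for a fixed $\mu_1<\mu_c$.

Moreover, $\bar\mu\le Cr^{-(\Gamma+1)/2}$ for injection. For the Bondi feed this bound has the extra term $C(r/r_B)^{(5-3\Gamma)/2}$. In both cases

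$$\int_R^{r_0}\sqrt{\bar\mu}\,\frac{dr}r\le C.\tag{10}$$

Treat $\mu$, $\Pi_0$, $z$ and $E$ as independent parameters. At $g=w=z=0$ and $E=1$, Eq. (9) is

$$q^2+\frac{2\mu}{\Gamma-1}\,q^{1-\Gamma}=1+\mu\Pi_0 .$$

The minimum of the left side over $q$ is $(\mu/\mu_c)^{2/(\Gamma+1)}$. For $\mu\le\mu_1$ the larger root is therefore simple. By the implicit function theorem and compactness, $q$ is a smooth function of $(\mu,\Pi_0,z,E,g,w/\sqrt\Lambda)$ when $|g|$ and $|w|$ are below a fixed constant. On this branch

$$c\le q\le C,\qquad 0\le m\equiv\frac{\mu\,\partial_g\Pi}{2q^2}\le1-c,$$

where $\partial_g$ is taken at fixed $q$. If $c_s$ is the sound speed, then $d\ln h/d\ln n=c_s^2/(1-c_s^2)$, which gives

$$m=\frac{c_s^2\,g^{rr}}{(1-c_s^2)(u^r)^2},\tag{11}$$

with $g^{rr}=\Delta/\Sigma$. So this is the radially supersonic branch, and both feeds lie on it at $r_0$.

*Step 2: the evolution system.* The remaining equations are $w_\tau=\Lambda\nabla q$ and $F_\tau+\operatorname{div}(Fw/q)=0$. Eliminating $\nabla q$ with the gradient of (9), we find

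$$w_\tau+b\cdot\nabla w+\beta\nabla g=S,\qquad g_\tau+b\cdot\nabla g+G^{ij}\nabla_iw_j=\frac{w\cdot S}{\Lambda q^2},\tag{12}$$

$$b=\frac w{q(1-m)},\quad \beta=z\Sigma\,\frac{\partial_g\Pi}{2q(1-m)},\quad G^{ij}=\frac1q\Big[\gamma^{ij}+\frac{w^iw^j}{\Lambda q^2(1-m)}\Big],\quad S=-\frac{z\Pi\,\nabla\Sigma}{2q(1-m)}.$$

Multiplying the first equation by $G$ and the second by $\beta$ makes the system symmetric hyperbolic on $S^2$. By uniqueness, the solution keeps the axial symmetry and the symmetry $\phi\to-\phi$ of the data. Thus $w$ remains a gradient, and $\psi_\tau=\Lambda q$ recovers a solution of (2).

*Step 3: the energy estimate.* Suppose that $\|g\|_3+\|w\|_4\le\eta_0$, a small fixed constant. This controls both fields in $C^1$. Let $\bar\beta=z\varpi^2=2r\bar\mu$ and

$$\mathcal E^2=\sum_{|I|\le4}\int_{S^2}\Big[\beta(\Omega^Ig)^2+G^{ij}(\Omega^Iw)_i(\Omega^Iw)_j\Big].$$

Since $c(r/\varpi)^2\bar\beta\le\beta\le C\bar\beta$, we have

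$$\|w\|_4\le C\mathcal E,\qquad \sqrt{\bar\beta}\,\|g\|_4\le C\frac\varpi r\,\mathcal E.\tag{13}$$

The quantities $b$, $G$, $\beta/\bar\beta$, $S/(a^2z)$ and $S/\Lambda$ are smooth functions of the angles, $g$ and $w$, with uniformly bounded derivatives. The part of $b$ that depends on $g$ carries a factor $\mu\le C\bar\beta$, and $a^2z\le\bar\beta$. Apply $\Omega^I$ to (12) and move the commutators to the right. By the Moser estimates, the right sides of the two equations have $L^2$ norms at most

$$C\big(\|w\|_4+\bar\beta\|g\|_4+a^2z\big)\qquad\text{and}\qquad C\big(\|w\|_4+\|g\|_4\big),\tag{14}$$

respectively. The other terms in $d\mathcal E^2/d\tau$ come from derivatives of the coefficients, and are of three kinds.

(i) Integration by parts on the sphere produces $|\nabla(bG)|\le C$, $|\nabla(\beta G)|\le C\bar\beta$ and $|\operatorname{div}(\beta b)|\le C\beta\varpi/r$. The last bound uses $|\nabla\Sigma|/\Sigma\le|a|/r$.

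(ii) The factor $z\Sigma$ in $\beta$ obeys $\partial_\tau\ln(z\Sigma)\le\frac{\Gamma-1}2\,\partial_\tau\ln(\varpi/r)$, because $\Sigma\,\varpi^{-3(\Gamma-1)/2}$ increases with $r$.

(iii) The coefficients $G$ and $\beta/(z\Sigma)$ depend only on $(\mu,\Pi_0,z,E,g,w/\sqrt\Lambda)$. From (12) and $\bar\beta\le C\Lambda$ we get $|g_\tau|+|w_\tau|/\sqrt\Lambda\le C(1+\sqrt{\bar\beta})$. Their $\tau$ derivatives are therefore at most $C(1+\sqrt{\bar\beta}+\Upsilon)$, where

$$\Upsilon=\sup_\theta|\partial_\tau\mu|+|\partial_\tau\Pi_0|+|\partial_\tau z|+|\partial_\tau\Lambda^{-1/2}|.$$

Combining these bounds with (13) and (14) gives

$$\frac{d\mathcal E}{d\tau}\le\Big[\frac{\Gamma-1}4\,\frac d{d\tau}\ln\frac\varpi r+C\frac\varpi r\big(1+\sqrt{\bar\beta}\big)+C\Upsilon\Big]\mathcal E+Ca^2z.\tag{15}$$

The second term in the bracket has a bounded integral, by (10):

$$\int\frac\varpi r\big(1+\sqrt{\bar\beta}\big)\,d\tau=\int_R^{r_0}\Big(\frac1{\sqrt{2r}}+\sqrt{\bar\mu}\Big)\frac{dr}r\le C.$$

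So does $\Upsilon$, because $z$ and $\Pi_0$ are monotone and bounded, $|\partial_r\mu|\le C\bar\mu/r$, and $|\partial_r\Lambda^{-1/2}|\le Cr^{-3/2}$. The first term amplifies $\mathcal E$ by at most $Ca_c^{(\Gamma-1)/4}$. Since $1<\Gamma<2$, the source satisfies

$$\int a^2z\,d\tau=\kappa a^2\int_R^{r_0}V^{-\Gamma/2}dr\le C\kappa|a|^{3-3\Gamma/2}\le Ca_c^{-\Gamma/2}.$$

For injection, $g=w=0$ at $r_0$. For the Bondi feed, $\nu\le C\epsilon$ and $\bar\beta(r_0)\le Cr_B$. The Lemma then gives, at $r_0$, $\|g\|_3\le C\epsilon$ and $\mathcal E\le C\sqrt{r_B}\,\epsilon\le C/a_c$. Gronwall's inequality yields

$$\mathcal E\le Ca_c^{(\Gamma-1)/4}\big(a_c^{-1}+a_c^{-\Gamma/2}\big)\le Ca_c^{-(\Gamma+1)/4}.$$

Read as a transport equation, the second of Eqs. (12) gives $d\|g\|_3/d\tau\le C\|w\|_4$. Therefore

$$\|g\|_3+\|w\|_4\le Ca_c^{-(\Gamma+1)/4}.$$

For small $\kappa$ this is below $\eta_0/2$. By continuity the solution extends to $r=R$, and it satisfies (3).

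*Step 4: stability in three dimensions.* Consider the full Euler equations, with time dependence, vorticity and variable entropy. Use as unknowns the pressure, the velocity and the entropy. In the rest frame of the fluid, the symmetric principal symbol on the covector $-dr$ is

$$\begin{pmatrix}-u^r/(\rho hc_s^2)&\mathbf k^T&0\\ \mathbf k&-\rho h\,u^r\,\mathbb 1&0\\0&0&-u^r\end{pmatrix},\qquad |\mathbf k|^2=g^{rr}+(u^r)^2 .$$

It is positive definite when $-u^r>c_s|\mathbf k|$, which by (11) is the condition $m<1$. Near our solution the equations are thus symmetric hyperbolic, with $-r$ as the evolution variable and $(t,\theta,\phi)\in\mathbb R\times S^2$ as space. Continuous dependence in uniformly local Sobolev spaces, over the finite interval $[R,r_0]$, is the first stability statement.

Finite propagation speed gives a time $t_0$ such that the state at $(t,r)$ is determined by the data on $r=r_0$ during $[t-t_0,t+t_0]$. Another $C^1$ solution with the same data is hyperbolic in this sense wherever it is close to ours. Local uniqueness therefore propagates inward from $r_0$ through this compact domain of dependence, and the two solutions agree for $t>t_0$. This proves (a). ∎

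### C. Super-spinars with $|a|>a_c$

We first derive a relativistic form of the maximal flux through a nozzle. Where $N^2=1-2Mr/\Sigma>0$, put

$$X=\frac{B^2}{N^2}-1,\qquad U^2=\Sigma\Big[\frac{(u^r)^2}\Delta+(u^\theta)^2\Big].$$

The Lorentz factor relative to a static observer is $B/(hN)$, so $h^2(1+U^2)\le1+X$. For an admissible flow this implies

$$X\ge U^2+2(h-1)\ge U^2+\frac{2\Gamma K\rho^{\Gamma-1}}{\Gamma-1}.$$

Maximizing $\rho U$ under this constraint gives

$$\rho U\le j\equiv\Big[\frac{\mu_c\,X^{(\Gamma+1)/2}}{\Gamma K}\Big]^{\frac1{\Gamma-1}},\qquad |F|\le\sqrt{\Sigma\Delta}\;j,\qquad \rho\Sigma|u^\theta|\le\sqrt\Sigma\;j.\tag{16}$$

Now let $(1+\delta)a_c\le|a|\le La_c$. The exponent of $R$ in $a_c$ exceeds $1/2$, so the critical value for the radius $R_1$ is at least $2La_c$. If $r_0>R_1$, part (a) therefore gives the steady inflow down to $R_1$. If $r_0\le R_1$, the state at $r_1$ is the feed itself. In both cases $B=E$ and $F=F_0[1+o(1)]$ at $r_1$.

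Suppose that both alternatives in (b) fail after some time. Let $\xi=(1+\delta)^{-(3-\Gamma)/4}<1$, and consider the polar layer $R\le r\le r_1$, $\cos\theta\ge\xi$. There $N\le B\le1+C_1/a^2$, so $|B-1|$ and $X$ are $O(a^{-2})$. We also have $E-1=o(a^{-2})$. By (1) and (16), the lateral mass flux is small:

$$\rho\Sigma|u^\theta|\le CF_0/|a|.\tag{17}$$

The same bounds show that $\rho$, $p$ and $u^t$ are bounded in the layer, uniformly in time.

On $r=R$ define

$$Y=\frac{a^2\cos^2\theta}{2R}\,X=1+\frac{a^2\cos^2\theta}R\,(B-E)+o(1).$$

There $F\ge0$ and $\Sigma\Delta=a^4\cos^2\theta\,[1+o(1)]$. So (16) gives

$$\Big(\frac F{F_0}\Big)^{\Gamma-1}\le\Big(\frac{a_c}{|a|}\Big)^{3-\Gamma}\frac{1+o(1)}{\cos^2\theta}\;Y^{\frac{\Gamma+1}2},\qquad\text{hence}\qquad \Big(\frac F{F_0}\Big)^{\vartheta}\le\big[\xi^{\frac4{\Gamma+1}}+o(1)\big]\,Y.\tag{18}$$

Fix a smooth weight $\chi(\theta)\ge0$ of unit integral, supported in $\xi<\cos\theta<1$. Let an overbar denote the average on $r=R$ over angles, with this weight, and over a long time interval.

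The currents $\rho u^\mu$ and $-T^\mu{}_t-E\rho u^\mu$ are conserved, also across shocks. The spatial components of the second are $\rho u^i(B-E)$. Integrate the first conservation law over the layer against $\chi$, and the second against $\chi\,a^2\cos^2\theta/R$. The lateral terms are $O(F_0/|a|)$ by (17). The terms from the ends of the time interval vanish as its length grows. Using the known fluxes at $r_1$, we obtain

$$\overline{F/F_0}=1+o(1),\qquad \overline{YF/F_0}=1+o(1).$$

Jensen's inequality and (18) now give

$$1+o(1)=\big(\overline{F/F_0}\big)^{1+\vartheta}\le\overline{(F/F_0)^{1+\vartheta}}\le\xi^{4/(\Gamma+1)}+o(1).$$

This is impossible for small $\kappa$, which proves (b). ∎

## IV. Discussion

Repulsive gravity does not by itself produce outflows. Take any of the geometries in which outflows were simulated, such as $a_*=3$ with $R=2.5M$ [5], or $a_*=1.5$ with $R=0.5M$ [4]. By part (a), cold enough gas crosses the repulsive region and is entirely absorbed. Repulsion does slow the gas near the axis and lower its Mach number. The condition $\bar\mu(R)=\mu_c$ says that the gas arrives at the poles at the speed of sound.

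For the Bondi feed, Eq. (1) becomes

$$\frac{a_c}M=\lambda_B^{-\frac{\Gamma-1}{3-\Gamma}}\left[\frac{2(\Gamma-1)}{\Gamma+1}\,\frac RM\right]^{\frac{\Gamma+1}{6-2\Gamma}}c_\infty^{-\frac{5-3\Gamma}{3-\Gamma}}.\tag{19}$$

For $\Gamma=4/3$ this is $a_c/M\approx0.446\,(R/M)^{7/10}c_\infty^{-3/5}$. With $R=2.5M$ and $c_\infty=10^{-3}$, the formula gives $a_c\approx53M$.

For injected gas with $\Gamma=5/3$, the threshold is linear in the radius:

$$a_c=\tfrac14\,\mathcal M_0^{3/2}R .\tag{20}$$

Here $\mathcal M_0=(2M)^{2/3}\kappa^{-1/2}$ is the Mach number that the gas has in free fall at $r\gg|a|$. The onsets of powerful outflows reported in Ref. [5], $a_*=2.9$ for $R=2.5M$ and $a_*=3.8$ for $R=3M$, are also roughly proportional to $R$. The comparison is only qualitative. The gas in those runs is hot, with a sonic radius near $6M$, and so lies outside our limit. What the theorem rules out is a threshold that depends on the radius alone.

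The temperature exponent in (19) vanishes as $\Gamma\to5/3$. The theorem does not cover the Bondi feed at this value, but Eq. (16) gives a bound on the threshold that is independent of the temperature. Consider any steady admissible flow with $\Gamma=5/3$ and $B\le E$, and let $E\to1$ at fixed $a$. Put $y=a\cos\theta$ and choose $\ell$ with $\max(R,2M)<\ell<|a|$. Enclose the object by the surface that consists of the arc $r^2+y^2=\ell^2$, $r\ge R$, and of the parts of $r=R$ with $\Sigma\ge\ell^2$. On this surface $X\le(2Mr/\Sigma)(1-2M/\ell)^{-1}+o(1)$ and $\Delta\le a^2+\ell^2$.

The Bondi rate is $\dot M_B=\pi M^2(\Gamma K)^{-3/2}$. By (16), the mass flux through the surface obeys

$$\frac{\dot M}{\dot M_B}\le\frac{\sqrt{1+\ell^2/a^2}}{2(1-2M/\ell)^2}\int\frac{r^2\sqrt{dr^2+dy^2}}{(r^2+y^2)^{3/2}}+o(1)\le\frac{\sqrt{1+\ell^2/a^2}}{(1-2M/\ell)^2}\Big(\frac\pi4+\frac{R^2}{\ell^2}\Big)+o(1).\tag{21}$$

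In the last step the arc contributes at most $\pi/2$ to the integral, and the straight parts at most $2R^2/\ell^2$. For $R=2.5M$ and $\ell=25M$, the bound is below one when $|a_*|\ge70$. With $\ell=\sqrt{|a|R}$ it tends to $\pi/4$ at large spin. Such an object cannot steadily swallow a cold monatomic gas at the Bondi rate, however low the temperature.

Our results have three limitations. The theorem is asymptotic, and we have not estimated how small $\kappa$ must be. Stability is proved only inside $r_0$, and we do not exclude other solutions with strong shocks below $a_c$. Finally, part (b) does not describe the state that replaces the inflow. In particular, it does not distinguish the intermediate state of Ref. [5] from the state with powerful equatorial outflows.

## V. Conclusions

We have derived the spin at which black hole-like accretion onto a Kerr super-spinar ends, for cold gas. It is given by Eq. (1), and both sides of the threshold are proved from the nonlinear relativistic fluid equations. Below $a_c$ there is a shock-free inflow with a nearly isotropic mass flux, which includes transonic Bondi accretion for any given spin when $1<\Gamma<5/3$. Above $a_c$ the polar caps choke, and no three-dimensional, time-dependent flow can absorb the supply without disrupting the inflow or producing unbound gas.

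The threshold grows with the radius, as the simulations suggested, but it also diverges as the entropy or the supply rate tends to zero. A test of the bound $|a_*|\le1$ based on outflows must therefore take the state of the gas into account, and the absence of outflows does not by itself limit the spin.
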